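\documentclass{article}
\usepackage[margin=1.4in]{geometry}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{microtype}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{problem}{Problem}

\title{A Short Proof of the General Upper Bound on\\ Multicolor Ordered Ramsey Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Balko and Grinerov\'a (2026) showed that ordered graphs of bounded degeneracy and bounded interval chromatic number have polynomial ordered Ramsey numbers for any fixed number of colors. We give a short, self-contained proof of their general estimate, with no loss in any parameter or constant. Their potential-function argument is replaced by a random greedy embedding and a union bound. The same proof also gives their estimate for triangle-free ordered graphs.
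\end{abstract}

\section{Introduction}

Graph Ramsey theory asks how large an edge-colored complete graph has to be before a prescribed monochromatic pattern appears. For a graph $H$ and an integer $q\geq2$, the \emph{Ramsey number} $r(H;q)$ is the least $N$ for which no $q$-coloring of the edges of $K_N$ avoids a monochromatic copy of $H$.

These numbers are exponential for complete graphs, but only linear for sparse ones. Linearity was proved for graphs of bounded degree by Chv\'atal, R\"odl, Szemer\'edi, and Trotter~\cite{crst} and for graphs of bounded degeneracy by Lee~\cite{lee}. Good estimates have been harder to obtain for $q\geq3$ than for $q=2$, since a pair of sets that is sparse in one color need not be almost complete in another. Only very recently, Dragani\'c and Sudakov~\cite{ds} proved $r(H;q)\leq q^{8q\Delta}n$ for $n$-vertex graphs of maximum degree $\Delta$.

The same difficulty arises for \emph{ordered Ramsey numbers}, where the copy must respect a given order of the vertices. Balko and Grinerov\'a~\cite{bg} overcame it and extended the two-color bound of Conlon, Fox, Lee, and Sudakov~\cite{cfls} to any number of colors. In this note, we give a simpler proof of their theorem.

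\section{Preliminaries}

We write $[N]=\{1,\dots,N\}$ and take logarithms in base two. As in~\cite{bg}, the graphs whose Ramsey numbers we estimate have at least one edge.

An \emph{ordered graph} $H^<$ is a graph $H$ whose vertices are linearly ordered. An \emph{ordered copy} of $H^<$ in a graph on $[N]$ is given by an increasing map $V(H)\to[N]$ that sends edges to edges. The \emph{ordered Ramsey number} $r_<(H^<;q)$ is the least $N$ such that, in every $q$-coloring of the pairs from $[N]$, some color contains an ordered copy of $H^<$. The \emph{interval chromatic number} of $H^<$ is the least number of independent intervals covering $V(H)$.

A graph $H$ is \emph{$d$-degenerate} if its vertices can be listed as $v_1,\dots,v_n$ so that each set
\[
D_j=\{i<j: v_iv_j\in E(H)\}
\]
has at most $d$ elements. Such a list is a \emph{degeneracy ordering}, and it is unrelated to the order of $H^<$. We will consider the following condition on it, where $p$ is a positive integer:
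\begin{equation}\label{eq-p}
|D_i\cap D_j|\leq p-1\qquad\text{for every edge $v_iv_j$ with $i<j$.}
\end{equation}
In words, the ends of such an edge have at most $p-1$ common neighbors among $v_1,\dots,v_{i-1}$. This always holds with $p=d$, and it holds with $p=1$ if $H$ is triangle-free.

For $A,B\subseteq[N]$, we write $A<B$ if $a<b$ for all $a\in A$ and $b\in B$. If $F$ is a graph and $A,B$ are disjoint and nonempty, then $e_F(A,B)$ counts the edges of $F$ between them, and $\rho_F(A,B)=e_F(A,B)/(|A||B|)$ is their \emph{density}.

\section{Related Work}

The systematic study of ordered Ramsey numbers began with Balko, Cibulka, Kr\'al, and Kyn\v{c}l~\cite{bckk} and Conlon, Fox, Lee, and Sudakov~\cite{cfls}. Let $H^<$ be an ordered $d$-degenerate graph with $n$ vertices and interval chromatic number $\chi$. The latter authors proved $r_<(H^<;2)\leq n^{32d\log\chi}$. For forests, Gishboliner and Li~\cite{gl} recently improved this to $O(n^{1+\lceil\log\chi\rceil})$.

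For any $q\geq2$, the main theorem of Balko and Grinerov\'a~\cite[Theorem~3]{bg} states that if $n\geq3$, $d\geq2$, and~\eqref{eq-p} holds with $p\geq2$, then
\begin{equation}\label{eq-bg}
r_<(H^<;q)\leq n^{60dp^{q-2}\lceil\log\chi\rceil^{q-1}}.
\end{equation}
In separate proofs, they obtained the bound $n^{21q^2d\lceil\log\chi\rceil^{q-1}}$ for triangle-free graphs and a sharper form of it for $\chi=2$. The power $q-1$ of the logarithm cannot be lowered: Li~\cite{li} showed that, for fixed $q$, almost all ordered perfect matchings $M^<$ on $n$ vertices have $r_<(M^<;q)\geq n^{\Omega((\log n/\log\log n)^{q-1})}$.

\section{Our Results}

We prove the following statement, which treats the general case and the triangle-free case together.

\begin{thm}\label{thm-main}
Let $d,p\geq1$ and $q\geq2$ be integers. Let $H^<$ be an ordered $d$-degenerate graph with $n$ vertices, interval chromatic number $\chi\geq2$, and a degeneracy ordering satisfying~\eqref{eq-p}. Then
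\[
r_<(H^<;q)\leq
\begin{cases}
n^{24(d+3)p^{q-2}\lceil\log\chi\rceil^{q-1}}&\text{if }p\geq2,\\[2pt]
n^{3(d+3)q(q-1)\lceil\log\chi\rceil^{q-1}}&\text{if }p=1.
\end{cases}
\]
\end{thm}

We have $24(d+3)\leq60d$ for $d\geq2$ and $3(d+3)\leq12d$ for $d\geq1$, which gives the next corollary.

\begin{cor}
The bound~\eqref{eq-bg} holds whenever $d,p\geq2$. Moreover, if $H^<$ is triangle-free, then $r_<(H^<;q)\leq n^{12q^2d\lceil\log\chi\rceil^{q-1}}$.
\end{cor}

For $\chi=2$, the exponent $12q^2d$ has the same order as in~\cite[Theorem~1]{bg}, although we do not recover the sharper constant of that special result.

Like Balko and Grinerov\'a, we add the colors one at a time, looking for two large sets that are sparse in all colors added so far. The hard part of their proof is to embed $H^<$ in the new color while keeping the old colors sparse between the shrinking candidate sets. This takes a weighted potential, an auxiliary functional for each candidate set, a deletion process, and an analysis of edges according to how many of their ends are affected by a step~\cite[Lemma~14]{bg}.

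We instead embed $H^<$ at random into the \emph{union} of the new color and the old ones, without distinguishing between them. No pair of vertices is likely to be used, so a union bound shows afterwards that the old colors can be missed. Thus, no densities have to be tracked during the embedding. We also work from the start with one set for each vertex of $H^<$. This makes the block selection of~\cite[Lemma~10]{bg} unnecessary, and the last color needs no embedding lemma.

The other ingredients are known. Greedy embedding into a graph with no large sparse pair is the method of Graham, R\"odl, and Ruci\'nski~\cite{grr}. Lemma~\ref{lem-frame} below adapts the halving argument of~\cite[Lemma~3.2]{cfls}, which is also used in~\cite{bg} and has unordered predecessors in~\cite{fs,grr}. Random greedy embeddings are familiar from the blow-up lemma~\cite{kss}, and our estimate~\eqref{eq-spread} is a two-vertex analog of the vertex-spread property of Pham, Sah, Sawhney, and Simkin~\cite{psss}.

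\section{Open Problems}

The parameter $p$ enters our argument only through~\eqref{eq-spread}. When a common neighbor of two adjacent vertices is embedded, both their candidate sets shrink by a factor of $k$. However, we bound the probability that a given pair of candidates survives only by $1/k$, rather than by $1/k^2$. For $p=d$, this loss produces the factor $d^{q-1}$ in the exponent, which Balko and Grinerov\'a expect not to be optimal. A strong form of their question is the following.

\begin{problem}
Is there, for each $q\geq3$, a constant $C_q$ such that $r_<(H^<;q)\leq n^{C_qd\lceil\log\chi\rceil^{q-1}}$ for all ordered $d$-degenerate graphs $H^<$ with $n$ vertices and interval chromatic number $\chi\geq2$?
\end{problem}

\paragraph{Declaration on AI use.}
The proof and the text of this note were produced by an AI system.

\section{Proof of Theorem~\ref{thm-main}}

Throughout this section, $H^<$, $n$, $d$, $p$, and $v_1,\dots,v_n$ are as in the theorem. Note that $n\geq\chi\geq2$. The graphs denoted by $F$ and $G$ have vertex set $[N]$.

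We begin with a greedy observation. If a bipartite graph has no large sparse pair, then almost every vertex on one side can be given a $1/k$ fraction of the other side as neighbors, with no vertex being used too often.

\begin{lemma}\label{lem-balance}
Let $\varepsilon\in(0,1)$, and let $A,B$ be disjoint nonempty vertex sets in $G$ whose sizes are divisible by a positive integer $k$. Assume that $\rho_G(A',B')\geq1/(\varepsilon k)$ for all $A'\subseteq A$ and $B'\subseteq B$ with $|A'|\geq\varepsilon|A|$ and $|B'|\geq\varepsilon|B|$. Then all but at most $\varepsilon|A|$ vertices $w\in A$ can be assigned a set $S(w)\subseteq B$ of exactly $|B|/k$ neighbors of $w$, so that each vertex of $B$ lies in $S(w)$ for at most $|A|/k$ vertices $w$.
\end{lemma}

\begin{proof}
We assign such sets one by one for as long as possible, never using a vertex of $B$ more than $|A|/k$ times. Let $A'$ consist of the vertices of $A$ left without a set, and let $B'$ consist of the vertices of $B$ used fewer than $|A|/k$ times. Counting the uses gives
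\[
|B\setminus B'|\cdot\frac{|A|}{k}\leq|A\setminus A'|\cdot\frac{|B|}{k},
\]
that is, $|B'|/|B|\geq|A'|/|A|$. If $|A'|\geq\varepsilon|A|$, then also $|B'|\geq\varepsilon|B|$, so some $w\in A'$ has at least $|B'|/(\varepsilon k)\geq|B|/k$ neighbors in $B'$. This vertex could still be assigned a set, a contradiction.
\end{proof}

A \emph{frame of width $L$} for an ordered graph $J^<$ is a family of $L$-element sets $C_v\subseteq[N]$, one for each $v\in V(J)$, such that $C_u<C_v$ whenever $u<v$. Its \emph{$F$-weight} is
\[
\sum_{uv\in E(J)}\rho_F(C_u,C_v).
\]
The next lemma is the main step. In its application, $F$ consists of the old colors and $G$ consists of the old colors together with the new one.

\begin{lemma}\label{lem-embed}
Let $k\geq n^2$ and $m\geq1$ be integers. Assume that $X\subseteq[N]$ contains a frame for $H^<$ of width $L=k^{d+1}m$ and $F$-weight at most $1/(2k^p)$. If $\rho_G(A,B)\geq n^2/k$ for all subsets $A<B$ of $X$ of size at least $m$, then $G$ contains an ordered copy of $H^<$ that uses no edge of $F$.
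\end{lemma}

\begin{proof}
We start with the candidate sets $V_j=C_{v_j}$ given by the frame. For $t=1,\dots,n$, step $t$ goes as follows.
\begin{itemize}
\item[(i)] For every $j$ with $t\in D_j$, apply Lemma~\ref{lem-balance} with $A=V_t$, $B=V_j$, and $\varepsilon=n^{-2}$. Denote the assigned sets by $S_j(w)$.
\item[(ii)] Choose $w_t\in V_t$ uniformly at random.
\item[(iii)] For every $j$ with $t\in D_j$, replace $V_j$ by $S_j(w_t)$. If one of these sets is undefined, then the process stops and \emph{fails}.
\end{itemize}
Each candidate set shrinks at most $d$ times, each time by a factor of exactly $k$, so its size is always a positive multiple of $km$. Since $\varepsilon km\geq m$, Lemma~\ref{lem-balance} does apply in~(i). Each edge of $H$ causes a failure with probability at most $\varepsilon$, so the process fails with probability at most $|E(H)|/n^2<1/2$. If it succeeds, then $v_j\mapsto w_j$ gives an ordered copy of $H^<$ in $G$.

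We claim that, for every edge $v_iv_j$ with $i<j$ and all $x\in C_{v_i}$ and $y\in C_{v_j}$,
\begin{equation}\label{eq-spread}
\Pr[\text{the process succeeds with $w_i=x$ and $w_j=y$}]\leq\frac{k^p}{L^2}.
\end{equation}
Let $T=(D_i\cup D_j)\setminus\{i\}$. Then $i,j\notin T$, and $|T|\geq|D_i|+|D_j|-p$ by~\eqref{eq-p}. The event in~\eqref{eq-spread} requires $x\in S_i(w_t)$ at each step $t\in D_i$ and $y\in S_j(w_t)$ at each step $t\in T\setminus D_i$. Conditioned on any outcome of the earlier steps, each of these requirements is met with probability at most $1/k$, by Lemma~\ref{lem-balance}. The event also requires $w_i=x$ at step $i$ and $w_j=y$ at step $j$. These have conditional probabilities at most $k^{|D_i|}/L$ and $k^{|D_j|}/L$, because $|V_t|=L/k^{|D_t|}$ at step $t$. All these steps are distinct, so the event has probability at most $k^{|D_i|+|D_j|-|T|}/L^2\leq k^p/L^2$, as claimed.

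We sum~\eqref{eq-spread} over all edges $v_iv_j$ of $H$ and all edges $xy$ of $F$ between $C_{v_i}$ and $C_{v_j}$. The probability that the process succeeds and the copy uses an edge of $F$ is thus at most $k^p$ times the $F$-weight of the frame, and so at most $1/2$. Hence, with positive probability, the process succeeds and the copy avoids $F$.
\end{proof}

It remains to find frames of small weight. For a positive integer $K$ and $c>0$, we call $F$ \emph{$(K,c)$-sparse} if, for every positive integer $m$, every set of at least $Km$ vertices has subsets $A<B$ of size at least $m$ with $\rho_F(A,B)\leq c$.

\begin{lemma}\label{lem-frame}
Let $F$ be $(K,c)$-sparse, let $s\geq0$ and $h,L\geq1$ be integers, and let $J^<$ be an ordered graph with $h$ vertices and interval chromatic number at most $2^s$. Then every set of at least $(2K)^shL$ vertices contains a frame for $J^<$ of width $L$ and $F$-weight at most $2ch^2$.
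\end{lemma}

\begin{proof}
We use induction on $s$. If $J$ has no edges, which includes the case $s=0$, then any frame will do. Otherwise, we split $J^<$ into an initial part $J_1^<$ and a final part $J_2^<$, with $h_1\geq1$ and $h_2\geq1$ vertices, each of interval chromatic number at most $2^{s-1}$. Set $M=(2K)^{s-1}hL$. The given set has subsets $A<B$ of size at least $2M$ with $\rho_F(A,B)\leq c$.

By Markov's inequality, at least $M$ vertices of $A$ have at most $2c|B|$ neighbors in $B$ in the graph $F$. Among them, the induction hypothesis gives a frame for $J_1^<$, and its union $Y$ satisfies $\rho_F(Y,B)\leq2c$. In the same way, at least $M$ vertices of $B$ have at most $4c|Y|$ neighbors in $Y$. Among them, the induction hypothesis gives a frame for $J_2^<$, and its union $Z$ satisfies $e_F(Y,Z)\leq4c|Y||Z|=4ch_1h_2L^2$. The two frames together form a frame for $J^<$ of $F$-weight at most $2ch_1^2+2ch_2^2+4ch_1h_2=2ch^2$.
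\end{proof}

The theorem now follows by applying Lemmas~\ref{lem-frame} and~\ref{lem-embed} alternately.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $z=\lceil\log\chi\rceil$. We set $k_q=1$ and $k_{i-1}=n^6k_i^p$ for $i=q,\dots,1$. Starting from $K_0=2$, we define
\[
N_i=n(2K_i)^z\quad(0\leq i\leq q-1),\qquad K_i=N_{i-1}k_i^{d+1}\quad(1\leq i\leq q-1).
\]
Let $N=N_{q-1}$, and consider a $q$-coloring of the pairs from $[N]$ in which none of the colors $1,\dots,q-1$ contains an ordered copy of $H^<$. Let $G_i$ be the graph formed by the colors $1,\dots,i$.

We show by induction that $G_i$ is $(K_i,n^2/k_i)$-sparse for $0\leq i\leq q-1$. This is clear for the edgeless graph $G_0$. If it holds for $G_{i-1}$, where $1\leq i\leq q$, then Lemma~\ref{lem-frame} gives the following for every positive integer $L$.
\begin{itemize}
\item[$(*)$] Every set of at least $N_{i-1}L$ vertices contains a frame for $H^<$ of width $L$ and $G_{i-1}$-weight at most $2n^4/k_{i-1}\leq1/(2k_i^p)$.
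\end{itemize}
For $i\leq q-1$, let $X$ be a set of at least $K_im$ vertices, and apply $(*)$ to $X$ with $L=k_i^{d+1}m$. If $X$ had no subsets $A<B$ of size at least $m$ with $\rho_{G_i}(A,B)\leq n^2/k_i$, then Lemma~\ref{lem-embed} with $F=G_{i-1}$, $G=G_i$, and $k=k_i\geq n^6$ would give an ordered copy of $H^<$ in color $i$. This completes the induction.

We now apply $(*)$ to $[N]$ with $i=q$ and $L=1$. The weight of a frame of width one is an integer, so here it is zero. The frame is therefore an ordered copy of $H^<$ in color $q$, and $r_<(H^<;q)\leq N$.

Finally, we estimate $N$. Since $2^z\leq2n$, we have $N_0=4^zn\leq4n^3\leq k_1$. For $1\leq i\leq q-1$, we have $2n\leq k_i$, and so $N_i=n(2N_{i-1}k_i^{d+1})^z\leq(N_{i-1}k_i^{d+2})^z$. With $P=k_1\cdots k_{q-1}$, it follows that
\[
N\leq\bigl(N_0P^{d+2}\bigr)^{z^{q-1}}\leq P^{(d+3)z^{q-1}}.
\]
Here $k_i=n^{6(1+p+\dots+p^{q-1-i})}$. If $p\geq2$, then $k_i\leq n^{12p^{q-1-i}}$, and thus $P\leq n^{24p^{q-2}}$. If $p=1$, then $k_i=n^{6(q-i)}$, and thus $P=n^{3q(q-1)}$. Both bounds of the theorem follow.
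\end{proof}

\end{document}
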